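\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=30mm]{geometry}

\renewcommand{\l}{\lambda}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\epsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{{\rm L}}
\newcommand{\UU}{{\rm U}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\PSp}{{\rm PSp}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\ch}{{\rm ch}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{New bounds for the depth of a finite simple group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The depth of a finite group is the least number of steps needed to reach the trivial subgroup, passing to a maximal subgroup at each step. Burness, Liebeck and Shalev bounded the depth of $A_n$ by $23$. We lower this to $20$ for all $n$ and to $15$ for all large $n$, and we prove that the depth is $8$, $9$ or $10$ for almost all $n$. For groups of Lie type over a field of order $q=p^k$, we replace their bound $3\O(k)+36$ by $2\O(k)+32$, in which the coefficient $2$ is optimal. We also show that the dependence on the field disappears in large rank: apart from the odd-dimensional linear and unitary groups in characteristic $2$, a simple classical group has depth at most $32$ once its dimension exceeds a fixed power of $q$.
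\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a finite group. A chain of subgroups
\begin{equation}\label{e:chain}
G=G_0>G_1>\cdots>G_t=1
\end{equation}
is \emph{unrefinable} if no subgroup can be inserted between consecutive terms. The smallest length $t$ of such a chain is the \emph{depth} $\l(G)$.

Burness, Liebeck and Shalev \cite{BLS} began the study of this invariant for (non-abelian) finite simple groups. They listed the simple groups of depth $3$ and proved two general upper bounds. The first is $\l(A_n)\le 23$. The second is
\begin{equation}\label{e:old}
\l(G)\le 3\O(k)+36
\end{equation}
for a simple group $G$ of Lie type over $\F_{p^k}$, where $\O(k)$ counts the prime factors of $k$ with multiplicity. Here one must exclude the groups
\begin{equation}\label{e:exc}
\LL_2(2^k),\qquad {}^2B_2(2^k),\qquad \UU_n(2^k)\ \mbox{with $n$ odd and $k$ even},
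\end{equation}
for which the bounds in \cite{BLS} involve the factorisations of Mersenne and Fermat numbers. The sequel \cite{BLS2} describes the finite groups of depth at most $4$. To our knowledge neither upper bound has been improved since. In this paper we improve both, beginning with the alternating groups.

\begin{theorem}\label{t:alt}
Every alternating group has depth at most $20$, and $\l(A_n)\le 15$ for all sufficiently large $n$.
\end{theorem}

Our proof gives no explicit threshold for the second assertion. For a typical degree we can say considerably more.

\begin{theorem}\label{t:typ}
For all $n$ outside a set of density zero,
\[
8\le \l(A_n)\le 10.
\]
Moreover, for each $A>0$ the upper bound fails for only $O_A(x/(\log x)^A)$ integers $n\le x$.
\end{theorem}

We expect that $8$ cannot be increased. Indeed, if $n$ is the sum of two distinct primes $p>23$ with $(p-1)/2$ prime, then $\l(A_n)\le 8$ by \cite[Theorem 1]{BLS} and \eqref{e:subadd} below. The Hardy--Littlewood conjectures predict that every large $n\equiv 10\pmod{12}$ is such a sum.

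For groups of Lie type, we find the optimal coefficient of $\O(k)$ in \eqref{e:old}.

\begin{theorem}\label{t:lie}
Let $G$ be a simple group of Lie type over $\F_{p^k}$, with $p$ prime, which is not listed in \eqref{e:exc}. Then
\[
\l(G)\le 2\O(k)+32.
\]
\end{theorem}

\begin{propn}\label{p:sharp}
If $k\ge 2$ is a power of $2$, then $\l(\LL_2(p^k))\ge 2\O(k)+1$ for infinitely many primes $p$.
\end{propn}

The term $\O(k)$ comes from a descent through the subfields of $\F_{p^k}$. Our last theorem shows that in large rank this descent can be avoided altogether.

\begin{theorem}\label{t:rank}
There is an absolute constant $c$ with the following property. Let $G$ be a simple classical group over $\F_q$ whose natural module has dimension $n\ge q^c$. If $n$ is odd and $q$ is even, assume that $G$ is not $\LL_n(q)$ or $\UU_n(q)$. Then
\[
\l(G)\le 32.
\]
\end{theorem}

In particular, for every odd prime power $q$, all but finitely many simple groups of Lie type over $\F_q$ have depth at most $32$. Some lower bound on $n$ is necessary, by Proposition \ref{p:sharp} or \cite[Theorem 3]{BLS}. We do not decide whether the linear and unitary exceptions are necessary.

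We take from \cite{BLS} the idea of writing $n$ as a sum of numbers $p+1$ and using the maximal subgroups $\LL_2(p)<A_{p+1}$. To reach the bounds $15$ and $10$ we also use the action of $\LL_2(r)$ of degree $r(r-1)/2$, which removes all congruence obstructions. The proof of Theorem \ref{t:lie} reuses most of the chains in \cite{BLS}, in a different order. For Theorem \ref{t:rank} we split the natural module into pieces of dimension $r\pm1$, for three large primes $r$. These are chosen so that $\SL_2(r)$ acts irreducibly on the corresponding piece with trace field exactly $\F_q$. Its normaliser is then a maximal subgroup of bounded depth.

Section \ref{s:prel} contains the group-theoretic and arithmetic lemmas, and Section \ref{s:proofs} contains the proofs of the results above. Our notation for simple groups is that of \cite{KL}, and we use the classification of finite simple groups throughout.

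\section{Preliminaries}\label{s:prel}

We freely use the inequalities $\l(G)\le\log_2|G|$ and $\l(G/N)\le\l(G)\le\l(G/N)+\l(N)$ for $N\trianglelefteq G$. Write $\ch(G)$ for the length of a chief series of $G$. By \cite[Theorem 1.4]{SW},
\begin{equation}\label{e:sw}
\l(G)\ge\ch(G)+2\quad\mbox{if $G$ is insoluble.}
\end{equation}
Given $N\trianglelefteq G$, call a step $G_i>G_{i+1}$ of \eqref{e:chain} an \emph{$N$-step} if $G_i\cap N\ne G_{i+1}\cap N$. Arguments like the following appear in \cite{BLS2}.

\begin{lem}\label{l:steps}
Let $1\ne N\trianglelefteq G$, and suppose that \eqref{e:chain} is unrefinable and has exactly $s$ $N$-steps.
\begin{itemize}
\item[{\rm (i)}] The distinct groups $G_iN/N$ form an unrefinable chain of length $t-s$.
\item[{\rm (ii)}] Let $G_i>G_{i+1}$ be the last $N$-step. Then $K=G_i\cap N$ has no proper nontrivial $G_{i+1}$-invariant subgroup, so it is characteristically simple. If $K$ is non-abelian and $T$ is a simple factor of $K$, then $N_{G_{i+1}}(T)$ induces every inner automorphism of $T$.
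\end{itemize}
\end{lem}

\begin{proof}
At an $N$-step we have $G_i=(G_i\cap N)G_{i+1}$, and at any other step $G_i\cap N\le G_{i+1}$. This gives (i). In (ii), $G_{i+1}$ is a maximal subgroup complementing $K$, which gives the first assertion. The second is the case of the O'Nan--Scott theorem with a regular non-abelian minimal normal subgroup \cite{LPS2}.
\end{proof}

We need some well-known facts about $\LL_2(r)$ for a prime $r\ge5$ (see \cite{BHR,KL}). It has a maximal subgroup $A_4$, $S_4$ or $A_5$, so its depth is at most $4$. If $r\equiv\pm1\pmod 5$, then $A_5$ is maximal. If $r\equiv\pm3\pmod 8$, then $\PGL_2(r)$ has a maximal subgroup $S_4$ which meets $\LL_2(r)$ in $A_4$. For $r>11$, proper subgroups of $\LL_2(r)$ have index at least $r+1$, and nontrivial projective representations in characteristic other than $r$ have degree at least $(r-1)/2$.

From now on $r_0$ is a sufficiently large absolute constant, and
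\[
f(r)=r(r-1)/2.
\]

\begin{lem}\label{l:over}
Let $r\ge r_0$ be prime and let $T$ be a finite simple group properly containing $\LL_2(r)$. Suppose $T$ has a nontrivial projective representation of degree at most $f(r)$ in characteristic $p\ge0$, where $p\ne r$. Then either $T=A_j$ with $j\ge r+1$, or $T$ is a classical group in characteristic $p$ whose natural module has dimension at least $(r-1)/2$.
\end{lem}

\begin{proof}
As $r$ is large, $T$ is not sporadic, and if $T=A_j$ then $j\ge r+1$. Let $T$ be of Lie type in characteristic $\ell$. If $\ell=r$, then since $T\ne\LL_2(r)$, the Landazuri--Seitz bounds \cite[Theorem 5.3.9]{KL} show that the degree is at least $(r^2-1)/2>f(r)$. So $\ell\ne r$, and every nontrivial projective representation of $T$ in characteristic $\ell$ has degree at least $(r-1)/2>248$. Hence $T$ is classical, of dimension $e\ge(r-1)/2$. If $\ell\ne p$, then the Landazuri--Seitz bound is exponential in $e$, and so exceeds $f(r)$.
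\end{proof}

\begin{lem}\label{l:perm}
Let $r\ge r_0$ be prime and let $m=r+1$ or $f(r)$. Then $S_m$ has a maximal subgroup $\PGL_2(r)$ whose intersection with $A_m$ is $\LL_2(r)$, and this intersection is maximal in $A_m$.
\end{lem}

\begin{proof}
Maximality questions of this kind are settled in \cite{LPS}, to which we refer for $m=r+1$. For $m=f(r)$ we give a direct argument.

Let $\PGL_2(r)$ act on the $m$ pairs $\{z,z^r\}$ with $z\in\F_{r^2}\setminus\F_r$. The subgroup $L=\LL_2(r)$ is primitive, with point stabiliser $D_{r+1}$. Multiplication by a generator of $\F_r^*$ has one cycle of length $(r-1)/2$, on the pairs of trace zero, and $(r-1)/2$ cycles of length $r-1$. It is therefore an odd permutation. It remains to show that if $L\le H\le S_m$ and $A_m\not\le H$, then $H\le N_{S_m}(L)=\PGL_2(r)$.

The degree $m$ is not prime, and it is not a proper power because $r$ divides it exactly once. By the O'Nan--Scott theorem, $H$ either is almost simple or has socle $T^2$ with $|T|=m$. In both cases $H$ is soluble modulo its socle, so $L$ lies in the socle. Since $|L|>m$, the socle is a simple group $T$. It has a nontrivial complex representation of degree less than $m$, so by Lemma \ref{l:over} either $T=L$, or $T=A_j$ with $j\ge r+1$. In the second case $m<\binom j2$, which forces $j=m$ by \cite[Theorem 5.2A]{DM}. This was excluded, so $T=L$.
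\end{proof}

Let $q=p^k$ with $p$ prime. We call a positive integer $m$ \emph{$q$-good} if $k$ is the least positive integer $j$ with $p^j\equiv\pm1\pmod m$. Equivalently, $p\nmid m$ and $\F_p(\zeta+\zeta^{-1})=\F_q$ for an element $\zeta\in\overline{\F}_p^{\,*}$ of order $m$. The next lemma is the key to Theorem \ref{t:rank}.

\begin{lem}\label{l:key}
Let $q=p^k$ with $k\ge2$ and let $m$ be $q$-good. Let $r\ge r_0$ be a prime other than $p$, and suppose $m$ divides $r-\eta$, where $\eta=\pm1$. Put $d=r+\eta$.
\begin{itemize}
\item[{\rm (i)}] If $(r-\eta)/m$ is odd, then $\l(\Sp_d(q))\le7$.
\item[{\rm (ii)}] If $(r-\eta)/m$ is even, then $\l(\O_d^{\e}(q))\le7$ for some sign $\e$.
\end{itemize}
\end{lem}

\begin{proof}
Note that $m>4$ since $k\ge2$. In (i), $m$ is even and so $q$ is odd.

Let $\theta$ be a character of order $m$ of a cyclic maximal torus of order $r-\eta$ in $\SL_2(r)$. Let $\chi$ be the associated irreducible character of degree $d$. It takes the value $\eta(\theta(y)+\theta(y)^{-1})$ at conjugates of a non-central element $y$ of the torus, and integer values elsewhere. From the character table, its Frobenius--Schur indicator is $\theta(-I)=(-1)^{(r-\eta)/m}$. Since $\theta$ has order prime to $p$ and $\theta^2\ne1$, the reduction of $\chi$ modulo $p$ is absolutely irreducible (see \cite[Chapters 5, 7 and 9]{Bon}). As $m$ is $q$-good, the traces of this reduction generate $\F_q$. It is therefore afforded by a module $V=\F_q^d$.

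In characteristic zero there is an invariant alternating form in case (i), and an invariant quadratic form in case (ii). Scale it so that it is integral, with nonzero reduction, on an invariant lattice. The reduced form is non-degenerate by irreducibility. Invariance is a linear condition on the form, so such a form exists over $\F_q$. As the image $S$ of $\SL_2(r)$ is perfect, we obtain $S<X$, where $X=\Sp_d(q)$ in (i) and $X=\O_d^{\e}(q)$ in (ii).

Let $H$ be a maximal subgroup of $X$ containing $S$. We claim that $H/Z(X)$ is $\LL_2(r)$ or $\PGL_2(r)$. This suffices, as then $\l(H)\le 4+1+1$. By Aschbacher's theorem \cite[Theorem 1.2.1]{KL}, $H$ lies in one of the collections $\mathcal C_1,\dots,\mathcal C_8$ or $\mathcal S$. We first eliminate the $\mathcal C_i$.

Since $S$ is perfect and absolutely irreducible with trace field $\F_q$, the collections $\mathcal C_1$, $\mathcal C_3$ and $\mathcal C_5$ do not arise. For our groups $X$, the collection $\mathcal C_8$ is empty, and so is $\mathcal C_6$ because $q\ne p$. If $H\in\mathcal C_2$, then $S$ permutes the summands of a decomposition of $V$ transitively, so there are at least $r+1$ of them. They are then mutually orthogonal isometric non-degenerate $1$-spaces. Thus $S$ consists of signed permutation matrices and has traces in $\F_p$, a contradiction. If $H\in\mathcal C_4\cup\mathcal C_7$, then $S$ preserves each tensor factor, since there are fewer than $r+1$ of them. This gives $d\ge((r-1)/2)^2$, which is false.

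So $H/Z(X)$ is almost simple, and its socle $T$ contains $\LL_2(r)$. Suppose $T\ne\LL_2(r)$ and apply Lemma \ref{l:over}. If $T=A_j$ with $j\ge r+1\ge d$, then $V$ is the fully deleted permutation module, by \cite[Propositions 5.3.5 and 5.3.6]{KL}. Again $S$ has traces in $\F_p$, a contradiction.

Otherwise $T$ is classical in characteristic $p$, of dimension $e$ with $d\le2e+2$. As $e$ is large, \cite[Proposition 5.4.11]{KL} shows that $V\otimes\overline{\F}_p$ is the natural module for $T$, up to automorphisms. It is self-dual of even dimension, so the last term $H^\infty$ of the derived series of $H$ is $\Sp_d(q')$ or $\O_d^\pm(q')$, with trace field $\F_{q'}$. From $S\le H^\infty\le X$ we get $q'=q$. Comparing invariant forms now gives $H^\infty=X$, a final contradiction.
\end{proof}

We finish with two arithmetic lemmas. The first is a variant of the classical theorem on sums of a prime and the square of a prime \cite{Hua,Sch}. We include a proof because we need a different polynomial and a congruence condition. Note that $f(r)$ modulo $40$ depends only on $r$ modulo $80$.

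\begin{lem}\label{l:binary}
Let $A>0$ and let $b$ be coprime to $10$. With $O_A(x/(\log x)^A)$ exceptions, every integer $N\in(x/2,x]$ with $(N-f(b),10)=1$ has the form $N=p+f(r)$, where $p$ and $r$ are primes, $r\equiv b\pmod{80}$ and $\sqrt x/4<r\le\sqrt x/2$. In any such representation, $f(r)<x/8<p$.
\end{lem}

\begin{proof}
The last assertion is clear. Let $P$ be the product of the primes less than $z=\exp((\log x)^{1/10})$. Put $\Lambda_z(m)=P/\varphi(P)$ if $(m,P)=1$, and $\Lambda_z(m)=0$ otherwise. Let $\Lambda'$ be the von Mangoldt function $\Lambda$ restricted to the primes, and set $\Delta=\Lambda'-\Lambda_z$. For every $B>0$, the sum $F(\alpha)=\sum_{m\le x}\Delta(m)e^{2\pi im\alpha}$ satisfies
\begin{equation}\label{e:four}
\int_0^1|F(\alpha)|^4\,d\alpha\ll_B x^3(\log x)^{-B}.
\end{equation}
This form of Vinogradov's estimate can be read off from \cite{TT}, where an intermediate function $\Lambda_{\rm Siegel}$ is defined. Theorem 2.7 of that paper, for linear phases, together with Parseval's identity gives the bound for $\Lambda-\Lambda_{\rm Siegel}$. For $\Lambda_{\rm Siegel}-\Lambda_z$, Theorem 2.5 there saves a fixed power of the exceptional modulus, which by Siegel's theorem exceeds any fixed power of $\log x$. The difference $\Lambda-\Lambda'$ contributes $O(x^2)$.

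Let $\mathcal R$ be the set of primes $r$ allowed in the statement, and put $W(\alpha)=\sum_{r\in\mathcal R}e^{2\pi if(r)\alpha}$. Since $2(f(r)-f(r'))=(r-r')(r+r'-1)$, we have
\begin{equation}\label{e:W}
\int_0^1|W(\alpha)|^4\,d\alpha\ll|\mathcal R|^2+\sum_{h\le x}\tau(h)^2\ll x(\log x)^3,
\end{equation}
where $\tau$ is the divisor function.

Fix $N\in(x/2,x]$ with $(N-f(b),10)=1$. The numbers $N-f(r)$ with $r\in\mathcal R$ are coprime to $10$. For a prime $\ell\nmid10$, let $\rho(\ell)$ be the number of nonzero solutions of $f(y)\equiv N\pmod\ell$. Then $\rho(\ell)\le2$, and $\rho(3)\le1$ since $f(1)=0$ and $f(2)=1$. By the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem \cite[Chapters 6 and 17]{IK}, uniformly in $N$,
\[
\sum_{r\in\mathcal R}\Lambda_z(N-f(r))\gg|\mathcal R|\prod_{\ell<z,\ \ell\nmid10}\Big(1-\frac{\rho(\ell)}{\ell-1}\Big)\gg\frac{\sqrt x}{(\log x)^2}.
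\]
If $N$ has no representation, the left-hand side equals $|\sum_r\Delta(N-f(r))|$. So if there are $E$ such integers $N$, then Parseval's identity, the Cauchy--Schwarz inequality, \eqref{e:four} and \eqref{e:W} give
\[
\frac{Ex}{(\log x)^4}\ll\int_0^1|F(\alpha)W(\alpha)|^2\,d\alpha\ll_B x^2(\log x)^{(3-B)/2}.
\]
Take $B=2A+11$.
\end{proof}

The second lemma rests on the following theorem of Liu and Zhan \cite{LZ} (see also \cite{ZW}). \emph{There are absolute constants $\delta>0$ and $N_0$ with this property: if $N\ge N_0$ is odd, $D\le N^\delta$, and $b_1,b_2,b_3$ are units modulo $D$ with $b_1+b_2+b_3\equiv N\pmod D$, then $N=r_1+r_2+r_3$ for some primes $r_i\equiv b_i\pmod D$.} The classical case of a fixed modulus would already give Theorem \ref{t:rank} for $n$ sufficiently large in terms of $q$.

\begin{lem}\label{l:three}
There is an absolute constant $c_0$ with the following property. Let $q=p^k\ne4$ with $k\ge2$. Let $\kappa\in\{0,1\}$, with $\kappa=0$ if $q$ is even. Then every even $n\ge q^{c_0}$ is a sum of three distinct integers $d_i=r_i+\eta_i$, where $\eta_i=\pm1$, $r_i>\max\{r_0,p\}$ is prime, and
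\begin{equation}\label{e:cong}
r_i\equiv\eta_i+\kappa m_i\pmod{2m_i}
\end{equation}
for some $q$-good integer $m_i$.
\end{lem}

\begin{proof}
We first choose the $m_i$, using Zsigmondy's theorem.

Suppose $q$ is even. Let $u$ be a primitive prime divisor of $2^{2k}-1$, or let $u=9$ if $q=8$, and let $v=q-1$. These are coprime, and both are $q$-good since $k\ge3$. Take $(m_1,m_2,m_3)=(u,u,v)$.

Suppose $q$ is odd. Let $\ell_+$ be a primitive prime divisor of $p^{2k}-1$. Let $\ell_-$ be a primitive prime divisor of $p^k-1$ if $k\ge3$, and put $\ell_-=1$ if $k=2$. Set $m_\pm=(q\pm1)_2\,\ell_\pm$, where $(y)_2$ is the $2$-part of $y$. Then $m_\pm$ divides $q\pm1$, and $m_+$ is clearly $q$-good. If $p^j\equiv\pm1\pmod{m_-}$ with $0<j<k$, then $j=k/2$. This is impossible, because $(q-1)_2$ divides neither of $p^{k/2}\pm1$. So $m_-$ is also $q$-good. Write $\{m_+,m_-\}=\{u,v\}$ with $u\equiv2$ and $v\equiv0\pmod4$. Then $(u,v)=2$ and $u/2$ is $q$-good. Take
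\[
(m_1,m_2,m_3)=\begin{cases}(u/2,u/2,v)&\mbox{if $\kappa=0$,}\\ (u,u,v)&\mbox{if $\kappa=1$ and $n\equiv2\pmod 4$,}\\ (v,v,u)&\mbox{if $\kappa=1$ and $n\equiv0\pmod 4$.}\end{cases}
\]

In every case $m_1=m_2$ has at most one odd prime divisor $\ell$, and $\ell\nmid m_3$. Put $\eta_1=\eta_2=1$, and choose $\eta_3$ so that $\ell$, if it exists, does not divide $n-4-\eta_3$. Let $N=n-2-\eta_3$, an odd number. Put $R=\max\{r_0,q+1\}$, choose a prime $w$ with $10R<w<20R$, and let $D=w\cdot{\rm lcm}(2m_1,2m_3)$. We construct units $b_1,b_2,b_3$ modulo $D$ which have sum $N$ and satisfy \eqref{e:cong}, treating each prime power factor of $D$ in turn.
\begin{itemize}
\item At $\ell$, take $b_1=b_2=1$ and $b_3=n-4-\eta_3$.
\item At an odd prime dividing $m_3$, take $b_3=\eta_3$. Every residue modulo an odd prime power is a sum of two units, so $b_1$ and $b_2$ can be found.
\item At $2$, choose $j$ with $(m_j)_2$ minimal. Take $b_i=\eta_i+\kappa m_i$ for $i\ne j$, and let the sum determine $b_j$. All three are odd. The condition on $b_j$ reads $n\equiv\sum_i(2\eta_i+\kappa m_i)$ modulo $(2m_j)_2$. This modulus is $2$ if $\kappa=0$ and $4$ if $\kappa=1$, and the condition holds by the choice of the $m_i$.
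\item At $w$, there are $w^2$ triples in $\{0,\dots,w-1\}^3$ with sum congruent to $N$. At most $3(R+1)w$ of them have an entry at most $R$, and at most $3w$ have $b_i+\eta_i\equiv b_j+\eta_j$ for some $i\ne j$. Take any other triple.
\end{itemize}
Since $D=O(q^3)$, the theorem of Liu and Zhan applies if $c_0$ is large enough, and it provides the primes $r_i$. The conditions modulo $w$ ensure that $r_i>R$ and that the $d_i$ are distinct.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:alt}}

We first show that
\begin{equation}\label{e:subadd}
\l(A_{a+b})\le\l(A_a)+\l(A_b)+2\qquad(a,b\ge3).
\end{equation}
If $a\ne b$, this holds because $(A_a\times A_b).2$ is maximal in $A_{a+b}$. If $a=b\ge5$, then $A_a\times A_a$ is normal of index $4$ in a maximal subgroup of $A_{2a}$, and it has a maximal diagonal subgroup $A_a$. Hence $\l(A_{2a})\le4+\l(A_a)$, which is enough. Finally, the chain of point stabilisers gives $\l(A_n)\le n-2$ for $n\ge3$, and this covers $a=b\in\{3,4\}$.

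The last bound also lets us assume that $n\ge10$. If $n$ is even, then $n-3=p_1+p_2+p_3$ for some primes $p_i$, by Helfgott's theorem \cite{H}. We have $\l(A_{p_i+1})\le5$ by \cite[Corollary 3.2]{BLS}, so two applications of \eqref{e:subadd} give $\l(A_n)\le19$. If $n$ is odd, then $\l(A_n)\le1+\l(A_{n-1})\le20$.

Now let $n$ be large. For $b\equiv1,-1\pmod5$ we have $f(b)\equiv0,1\pmod5$ respectively, and the parity of $f(b)$ can be prescribed by choosing $b$ modulo $4$. So for each $N\not\equiv3\pmod5$ there is a residue $b$ modulo $80$ such that $b$ and $N-f(b)$ both lie in the classes $\pm1$ modulo $10$.

Choose $\sigma=\pm1$ with $n-2-\sigma\not\equiv3\pmod5$. There are $\gg n/\log n$ primes $p'\equiv\sigma\pmod5$ between $n/4$ and $n/3$. By Lemma \ref{l:binary} with $x=n$ and $A=2$, one of the corresponding numbers $N=n-2-p'$ is not exceptional. Thus
\[
n=(p'+1)+(p+1)+f(r),
\]
where $p',p,r\ge r_0$ are primes congruent to $\pm1$ modulo $5$, with $p'+1<n/2$ and $f(r)<p$.

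Four steps lead from $A_n$ to $A_{p'+1}\times A_{p+1}\times A_{f(r)}$. By Lemma \ref{l:perm}, three more lead to $\LL_2(p')\times\LL_2(p)\times\LL_2(r)$, and another three lead to $A_5^3$. Using diagonal subgroups, we finish with the five steps
\[
A_5^3>A_5^2>A_5>A_4>C_3>1.
\]
This is an unrefinable chain of length $15$. \qed

\subsection{Proof of Theorem \ref{t:typ}}

We begin with the upper bound. For $b\equiv3,5,11,13\pmod{16}$ we have $f(b)\equiv3,2,7,6\pmod8$, and the numbers $f(b)\pm3$ cover all residues modulo $8$. So for every $n$ we can choose $b$ modulo $80$ such that $b$ and $n-1-f(b)$ are both prime to $5$ and lie in the classes $\pm3$ modulo $8$. Apply Lemma \ref{l:binary} on dyadic intervals. All but $O_A(x/(\log x)^A)$ integers $n\le x$ then have the form
\[
n=(p+1)+f(r),
\]
where $p,r\ge r_0$ are primes congruent to $\pm3$ modulo $8$ and $f(r)<p$.

For such $n$, the maximal subgroup $M=(S_{p+1}\times S_{f(r)})\cap A_n$ of $A_n$ projects onto $S_{p+1}$. By Lemma \ref{l:perm}, the chain
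\[
S_{p+1}>\PGL_2(p)>S_4>S_3>C_2
\]
is unrefinable, and its last term is generated by an odd permutation. Its preimage in $M$ is therefore an unrefinable chain ending in a copy of $S_{f(r)}$. We continue with
\[
S_{f(r)}>\PGL_2(r)>S_4>S_3>C_2>1,
\]
and obtain $\l(A_n)\le1+4+5=10$.

For the lower bound, put $B_j=\{n:\l(S_n)\le j\}$. Since $\l(S_n)\le\l(A_n)+1$, it is enough to show that $B_8$ has density zero. Let $\mathcal P$ be the set of $m$ such that $S_m$ has a primitive subgroup not containing $A_m$. This set has density zero by \cite{CNT}. We use two observations.
\begin{itemize}
\item[(a)] If $m\ge5$ then $\l(S_m)\ge4$, and an unrefinable chain of length $4$ for $S_m$ has no insoluble terms other than $S_m$ and $A_m$. This follows from \eqref{e:sw}.
\item[(b)] Let $m\ge17$, and let $M$ be an intransitive or imprimitive maximal subgroup of $A_m$ or $S_m$. Then $M\cap A_m$ is insoluble. Unless it is $A_{m-1}$, it has a subgroup of index $2$ and so is not characteristically simple.
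\end{itemize}

We prove by induction that $B_j$ has density zero for $j\le8$. By (a), $B_3$ is finite. Let $n\in B_j\setminus\mathcal P$ be large. A shortest chain for $S_n$ begins with $S_n>G$ or with $S_n>A_n>G\cap A_n$, where
\[
G=S_a\times S_b\quad(n=a+b,\ a\le b)\qquad\mbox{or}\qquad G=S_a\wr S_b\quad(n=ab,\ a,b\ge2).
\]
Either way $\l(G)\le j-1$, and hence $b\in B_{j-1}$. By induction, the integers $n$ arising with $a\le17$ have density zero. So assume $a\ge18$, and fix an unrefinable chain \eqref{e:chain} for $G$ with $t\le7$.

\medskip
\noindent\emph{Case 1. $G=S_a\times S_b$.}
\medskip

Let $N=A_b$, so $G/N=S_a\times C_2$. By Lemma \ref{l:steps}(i) and (a), $\l(G/N)\ge5$, so there are at most two $N$-steps. If there is only one, then $A_b$ is a section of $G/N$ by Lemma \ref{l:steps}(ii). Hence $n=2b$ with $b\in B_{j-1}$, and these integers have density zero.

Suppose there are two $N$-steps, $G_h>G_{h+1}$ and $G_i>G_{i+1}$ with $h<i$. Then the chain projects to a chain of length $4$ in $S_a$. Put $K=G_{h+1}\cap N=G_i\cap N$. We have $G_{h+1}=N_{G_h}(K)$, so the projection $M$ of $G_{h+1}$ to $S_b$ is maximal in $A_b$ or $S_b$, and $M\cap A_b=N_{A_b}(K)=K$. By Lemma \ref{l:steps}(ii), $K$ is characteristically simple. So by (b), either $K=A_{b-1}$ or $M$ is primitive. In both cases $K$ is non-abelian, since a regular elementary abelian subgroup is not self-normalising in $A_b$.

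By Lemma \ref{l:steps}(ii) again, $G_{i+1}$ induces an insoluble group on $K$. As $G_{i+1}$ embeds in $S_a\times C_2$, observation (a) shows that its derived group is isomorphic to $A_a$. The projection of this derived group to $M$ is a nontrivial $G_{i+1}$-invariant subgroup of $K$. Therefore $K\cong A_a$. If $K=A_{b-1}$ then $n=2b-1$, and these integers have density zero.

Otherwise $b>a$ is the degree of a primitive group with socle $A_a$. We count such pairs $(a,b)$ with $b\le x$, for large $x$. If $a\le(\log x)^2$, then $b$ has no prime factor greater than $(\log x)^2$, which allows at most $x^{1/2+o(1)}$ pairs. If $a>(\log x)^2$, then a transitive subgroup of $A_a$ or $S_a$ not containing $A_a$ has index greater than $x$ (use Bochert's bound \cite[Theorem 3.3B]{DM} for primitive subgroups). Hence $b=\binom ay$ with $2\le y\le\log_2x$ and $a\le2\sqrt x$. Again there are at most $x^{1/2+o(1)}$ pairs.

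\medskip
\noindent\emph{Case 2. $G=S_a\wr S_b$ with $b\ge5$.}
\medskip

Let $N=A_a^b$, so $G/N=C_2\wr S_b$. The base group $C_2^b$ properly contains a central subgroup of order $2$, so by Lemma \ref{l:steps}(ii) it accounts for at least two steps. In view of (a), there is exactly one $N$-step, and the chain projects to a chain of length $4$ in $S_b$. By Lemma \ref{l:steps}(ii), $A_a$ is a composition factor of a point stabiliser in some term of the projected chain. By (a) this term is $A_b$ or $S_b$. Hence $n=b(b-1)$, and these integers have density zero.

\medskip
\noindent\emph{Case 3. $G=S_a\wr S_b$ with $b\le4$.}
\medskip

It suffices to show that $a$ or $a-1$ lies in $\mathcal P$, so suppose not. Put $e_i=i+\ch(G_i)$. Then $e_0\ge4$, and \eqref{e:sw} gives $e_i\le5$ whenever $G_i$ is insoluble.

Let $R$ be the core of $G_{i+1}$ in $G_i$, let $L/R$ be a minimal normal subgroup of $G_i/R$, and put $Y=(G_{i+1}\cap L)/R$. Since $G_{i+1}/(G_{i+1}\cap L)\cong G_i/L$, we have
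\begin{equation}\label{e:ei}
e_{i+1}\ge e_i+y,
\end{equation}
where $y\ge0$ is the number of chief factors of $G_{i+1}$ within $Y$.

We claim that every $G_i$ is insoluble, that its non-abelian composition factors are $A_a$ or $A_{a-1}$, and that $A_{a-1}$ occurs only if $e_i=5$. This holds for $i=0$, so assume it for some $i<t$. If $L/R$ is abelian, the non-abelian composition factors do not change. Otherwise $L/R=A_m^u$ with $m\in\{a,a-1\}$, and the O'Nan--Scott theorem leaves three possibilities:
\begin{itemize}
\item $Y=1$ and $G_i/L$ is insoluble;
\item $Y\cong A_m^v$ with $v\ge1$;
\item $Y\cong K^u$, where $K=M\cap A_m$ with $M$ as in (b).
\end{itemize}
In each of them $G_{i+1}$ is insoluble, so $e_{i+1}\le5$. Only the third can create new composition factors. There \eqref{e:ei} forces $e_i=4$, $y=1$ and $e_{i+1}=5$, so $m=a$, and $K=A_{a-1}$ by (b). This proves the claim, which is absurd for $i=t$. \qed

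\subsection{Proof of Theorem \ref{t:lie}}

Write $q=p^k$. The maximal subgroups used below can be found in \cite{BHR,KL} for classical groups, and in \cite{BGL,LS,LSS} for exceptional groups. We may assume that $|G|\ge2^{33}$, which removes the small exceptions. We use two reductions.

\medskip
\noindent(R1) \emph{Let $G$ be classical of dimension $n$, and not $\LL_n(q)$ or $\UU_n(q)$ with $n$ odd and $q$ even. Then at most two steps lead from $G$ to $\PSp_{n'}(q)$, or to $\O_{n'}(q)$ with $n'q$ odd, where $n'\ge n-2$.}
\medskip

Indeed, for $n\ge3$ the groups $\LL_n(q)$ and $\UU_n(q)$ have a maximal subgroup containing $\PSp_n(q)$ ($n$ even) or $\O_n(q)$ ($nq$ odd) with index at most $2$. For even $n$, the stabiliser of a non-singular $1$-space in ${\rm P}\O_n^\pm(q)$ is maximal, and it contains $\O_{n-1}(q)$ ($q$ odd) or $\Sp_{n-2}(q)$ ($q$ even) with index at most $2$.

\medskip
\noindent(R2) \emph{We have $\l(H(q))\le2\O(k)+\l(H(p))$ if $H(q)$ is one of the following: $\PSp_n(q)$, with $n\ge4$ if $q$ is even; $\O_n(q)$ with $nq$ odd; $\LL_n(q)$ with $n$ odd; $\UU_n(q)$ with $nk$ odd; an untwisted exceptional group; a Ree group.}
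\medskip

Here $H(p)$ need not be simple. To see (R2), let $q=q_0^s$ with $s$ prime. The normaliser of $H(q_0)$ in $H(q)$ is maximal, and it extends $H(q_0)$ by the diagonal automorphisms that become inner over $\F_q$. Taking norms shows that these have order dividing $s$. For the listed types the group of outer diagonal automorphisms is cyclic, so $H(q_0)$ has index $1$ or $s$ in its normaliser.

We now bound the depth over the prime field.

\medskip
\noindent\emph{Case 1. Classical groups covered by (R1).}
\medskip

Let $np$ be odd with $n\ge7$. Then $\O_n(p)$ has a maximal monomial subgroup containing $2^{n-1}{:}A_n$ with index at most $2$. Since $A_n$ is irreducible on $2^{n-1}$, Theorem \ref{t:alt} gives $\l(\O_n(p))\le23$.

If $4$ divides $n$ and $n\ge8$, then $S_{n+2}$ is maximal in $\Sp_n(2)$ (see \cite[Lemma 2.6]{BLS} and its proof). So $\l(\Sp_n(2))\le22$, and this also holds for $n=4$. If $n\equiv2\pmod4$ and $n\ge6$, then $\Sp_{n-2}(2)\times S_3$ is maximal in $\Sp_n(2)$. Hence $\l(\Sp_n(2))\le25$ for all even $n\ge4$.

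Next let $p$ be odd. We know that $\l(\PSp_2(p))\le4$. For $m\ge2$ we follow \cite{BLS} and start from the maximal subgroup $\Sp_2(p)\wr S_m$ of $\Sp_{2m}(p)$. Lifting part or all of $A_5>A_4>C_3$ or $S_4>S_3>C_2$, we pass from $\Sp_2(p)$ to a cyclic group $C$ of order $6$ or $4$ in at most three steps, each to a non-normal maximal subgroup. If $J$ is a non-normal maximal subgroup of $K$, then $J\wr S_m$ is maximal in $K\wr S_m$, by \cite[Lemma 2.7A]{DM}. So at most four steps lead from $\PSp_{2m}(p)$ to $B{:}S_m$, where $B=C^m/\{\pm I\}$. The natural permutation module for $S_m$ over a prime field has at most three composition factors, so the $S_m$-module $B$ has at most five. Therefore
\[
\l(\PSp_{2m}(p))\le4+5+\l(S_m)\le30.
\]

As $\O_3(q)\cong\PSp_2(q)$ and $\O_5(q)\cong\PSp_4(q)$, reductions (R1) and (R2) now give $\l(G)\le2+2\O(k)+30$.

\medskip
\noindent\emph{Case 2. $G=\LL_n(2^k)$ with $n$ odd, or $\UU_n(2^k)$ with $nk$ odd.}
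\medskip

By (R2) it suffices to bound the depths of $\LL_n(2)$ and $\UU_n(2)$. For $n=3$ both groups have order less than $2^8$, so let $n\ge5$. The unrefinable chain
\[
\LL_n(2)>2^{n-1}{:}\LL_{n-1}(2)>\LL_{n-1}(2)>\Sp_{n-1}(2)
\]
gives $\l(\LL_n(2))\le28$. In $\UU_n(2)$, the stabiliser of a non-degenerate $1$-space is maximal. Its composition factors are $\UU_{n-1}(2)$ and at most two copies of $C_3$. Since $\Sp_{n-1}(2)$ is maximal in $\UU_{n-1}(2)$, we get $\l(\UU_n(2))\le29$.

\medskip
\noindent\emph{Case 3. Exceptional groups.}
\medskip

The groups $G_2(2)$, ${}^2G_2(3)$ and ${}^2F_4(2)$ have order less than $2^{26}$. In the remaining untwisted groups $H(p)$ we take the maximal subgroups $M$ used in \cite{BLS}. In the table, $d=(2,p-1)$ and $j$ divides $14$.
\[
\begin{array}{lccccc}\hline
H(p)&G_2(p)&F_4(p)&E_6(p)&E_7(p)&E_8(p)\\
M&\SL_3(p).2&d.\O_9(p)&F_4(p)&\LL_2(p^7).j&d.{\rm P}\O_{16}^+(p).d\\
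\l(H(p))\le&9&26&27&8&28\\ \hline
\end{array}
\]
The last row follows from (R1) and Case 1. For $E_7(p)$ we also use $\l(\LL_2(p^7))\le5$, which comes from the maximal subgroup $\LL_2(p)$ if $p$ is odd and from $D_{254}$ if $p=2$. Now (R2) deals with the untwisted groups and the Ree groups. Finally, $G_2(q)$ is maximal in ${}^3D_4(q)$ and $F_4(q)$ is maximal in ${}^2E_6(q)$. \qed

\subsection{Proof of Proposition \ref{p:sharp}}

Write $k=2^a$. Choose disjoint sets $\Pi_0,\dots,\Pi_a$, each consisting of $2a+1$ primes congruent to $1$ modulo $2^{a+1}$. By Dirichlet's theorem, infinitely many odd primes $p$ have order $1$ modulo each prime in $\Pi_0$, and order $2^{j+1}$ modulo each prime in $\Pi_j$ for $1\le j\le a$. Fix such a $p$ and put $q_j=p^{2^j}$.

For $1\le j\le a$, each of $q_j\pm1$ has at least $2a+1$ odd prime divisors. So the Borel subgroups and the dihedral maximal subgroups of $\LL_2(q_j)$ and $\PGL_2(q_j)$ have depth at least $2a+1$. By Dickson's classification (see \cite[Table 8.1]{BHR}), the only other maximal subgroups of $\LL_2(q_j)$ for $j\ge2$ are copies of $\PGL_2(q_{j-1})$. Likewise, the only other maximal subgroup of $\PGL_2(q_j)$ for $j\ge1$ is $\LL_2(q_j)$.

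An unrefinable chain for $\LL_2(q_a)$ of length at most $2a$ must therefore spend its first $2(a-1)$ steps reaching $\LL_2(p^2)$. This group has depth at least $3$, a contradiction. \qed

\subsection{Proof of Theorem \ref{t:rank}}

Write $q=p^k$. If $k=1$, the result follows from Theorem \ref{t:lie}. If $q=4$, then (R1), (R2) and the bound $\l(\Sp_{n'}(2))\le25$ give $\l(G)\le29$. So assume that $k\ge2$ and $q\ne4$. By (R1), for a suitable $c$ it suffices to prove that for every even $n\ge q^{c_0}$,
\[
\l(\Sp_n(q))\le29,\qquad\mbox{and}\qquad\l(\O_{n+1}(q))\le29\ \mbox{ if $q$ is odd.}
\]

Consider $\Sp_n(q)$. Write $n=d_1+d_2+d_3$ as in Lemma \ref{l:three}, with $\kappa=1$ if $q$ is odd and $\kappa=0$ if $q$ is even, and relabel so that $d_1<d_2<d_3$. The chain
\[
\Sp_n(q)>\Sp_{d_1}(q)\times\Sp_{d_2+d_3}(q)>\Sp_{d_1}(q)\times\Sp_{d_2}(q)\times\Sp_{d_3}(q)
\]
is unrefinable. If $q$ is odd, then $\l(\Sp_{d_i}(q))\le7$ by Lemma \ref{l:key}(i). If $q$ is even, then $\O_{d_i}^\e(q).2$ is maximal in $\Sp_{d_i}(q)$ for both signs $\e$, so $\l(\Sp_{d_i}(q))\le9$ by Lemma \ref{l:key}(ii). In either case $\l(\Sp_n(q))\le2+27=29$.

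Finally consider $\O_{n+1}(q)$ with $q$ odd. Apply Lemma \ref{l:three} with $\kappa=0$, again with $d_1<d_2<d_3$. By Lemma \ref{l:key}(ii) there are signs $\e_i$ with $\l(\O_{d_i}^{\e_i}(q))\le7$. Put $\e=\e_1\e_2\e_3$. The natural module has non-degenerate hyperplanes of both types, so $\O_{n+1}(q)$ has a maximal subgroup $\O_n^\e(q).2$.

For distinct large even integers $a,b$ and any signs $\alpha,\beta$, the group $\O_{a+b}^{\alpha\beta}(q)$ has a maximal subgroup containing $\O_a^\alpha(q)\times\O_b^\beta(q)$ as a normal subgroup of index $4$ (see \cite[Section 4.1 and Tables 3.5.E, 3.5.F]{KL}). Using this twice, we pass from $\O_{n+1}(q)$ to
\[
\O_{d_1}^{\e_1}(q)\times\O_{d_2}^{\e_2}(q)\times\O_{d_3}^{\e_3}(q)
\]
in $2+3+3$ steps. Hence $\l(\O_{n+1}(q))\le8+21=29$. \qed

\end{document}
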